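\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}{Definition}

\title{Decomposition of Complete Geometric Graphs\\ into Plane $k$-Star-Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $k$-star-forest is a union of at most $k$ vertex-disjoint stars. Let $G_k(n)$ be the least $m$ for which some straight-line drawing of $K_n$ splits into $m$ crossing-free $k$-star-forests. Pach, Saghafian and Schnider asked for this number, and conjectured the lower bound $(k+1)n/(2k)$ even when crossings are allowed. Nie, Ren and Wu refuted the conjecture for abstract graphs, which left its geometric version open. We prove that $G_3(n)=\lceil 5n/9\rceil$ for all $n\ge 28$. For $k\ge4$ we determine $G_k(n)$ for every $n$; it equals $\lfloor n/2\rfloor+2$ whenever $n>2k$. This solves the problem for all but finitely many pairs $(k,n)$ and disproves the geometric conjecture for every $k\ge3$. In all these cases, forbidding crossings does not increase the number of forests needed.
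\end{abstract}

\section{Introduction}
A basic question in geometric graph theory asks how many crossing-free pieces of a given kind are needed to partition the edges of a complete geometric graph. Here a \emph{geometric graph} has points in the plane as vertices, no three of them collinear, and line segments as edges. It is \emph{plane} if no two edges cross. For $n\ge4$ points in convex position, Bernhart and Kainen~\cite{BK} showed that the minimum number of plane subgraphs is $\lceil n/2\rceil$. Bose, Hurtado, Rivera-Campo and Wood~\cite{BHRW} asked whether $(1-\varepsilon)n$ plane subgraphs suffice for every point set, and this was recently confirmed~\cite{Geh,OS}.

We consider pieces that are \emph{star-forests}, that is, unions of vertex-disjoint stars. By a theorem of Akiyama and Kano~\cite{AK}, the least number of star-forests that decompose $K_n$ is $\lceil n/2\rceil+1$ for $n\ge4$. Geometry can nearly double this number: answering a question of Dujmovi\'c and Wood~\cite{DW}, Pach, Saghafian and Schnider~\cite{PSS} proved that $n$ points in convex position require $n-1$ plane star-forests. They also found point sets that need only $3n/4$ plane star-forests, each with two stars. This led them to ask what can be achieved with $k$ stars per forest.

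A \emph{$k$-star-forest} is a star-forest with at most $k$ stars, where isolated vertices are not counted. Let $G_k(n)$ be the least $m$ such that some complete geometric graph on $n$ vertices has a decomposition into $m$ plane $k$-star-forests. Let $F_k(n)$ be the corresponding number for the abstract graph $K_n$, so that $F_k(n)\le G_k(n)$. Both numbers equal $n-1$ when $k=1$, and the case $k=2$ is also known.

\begin{thm}[\cite{PSS}]\label{thm:2}
If $n\ge4$, then $F_2(n)=\lceil 3n/4\rceil$. If moreover $4$ divides $n$, then $G_2(n)=3n/4$.
\end{thm}

Write $S(v;X)$ for the star with center $v$ and leaf set $X$; we allow $X$ to be given as a list of vertices and sets. Given vertices $a_1,\dots,a_t,b_1,\dots,b_t$, put $A[i,j]=\{a_i,\dots,a_j\}$ and $B[i,j]=\{b_i,\dots,b_j\}$, these sets being empty if $i>j$. The $2$-star-forests
\begin{equation}\label{eq:D}
D_i=S(a_i;A[1,i-1],B[i+1,t])\cup S(b_i;B[1,i-1],A[i+1,t]),
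\end{equation}
for $1\le i\le t$, together with the matching $\{a_1b_1,\dots,a_tb_t\}$, decompose $K_{2t}$. This is the \emph{broken double star} decomposition. Anti\'c, Gli\v{s}i\'c and Milivoj\v{c}evi\'c~\cite{AGM} found point sets on which all of its parts are plane. Cutting the matching into pieces of size at most $k$ gives $G_k(2t)\le t+\lceil t/k\rceil$. It was conjectured in~\cite{PSS} that this cannot be improved even for abstract graphs. The weaker, geometric form of the conjecture is stated as an open problem in~\cite{AGM}.

\begin{conj}[\cite{PSS,AGM}]\label{conj}
For $k\ge 2$, every decomposition of a complete geometric graph on $n$ vertices into plane $k$-star-forests has at least $\frac{(k+1)n}{2k}$ parts.
\end{conj}

Nie, Ren and Wu disproved the abstract form.

\begin{thm}[\cite{NRW}]\label{thm:NRW}
If $27$ divides $n$, then $F_3(n)=5n/9$. If $k\ge4$, $n>2k$ and $n\equiv4\pmod{12}$, then $F_k(n)=n/2+2$.
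\end{thm}

Their decompositions do not come with drawings, so they do not decide Conjecture~\ref{conj}. In this paper we solve the geometric problem.

\begin{thm}\label{thm:3}
For every $n\ge28$, we have $G_3(n)=F_3(n)=\lceil 5n/9\rceil$.
\end{thm}

\begin{thm}\label{thm:4}
For all $k\ge4$ and $n\ge4$,
\[
G_k(n)=F_k(n)=\begin{cases} n/2+2&\text{if $n$ is even and $n>2k$,}\\ \lceil n/2\rceil+1&\text{otherwise.}\end{cases}
\]
\end{thm}

Thus Conjecture~\ref{conj} fails for every $k\ge3$ and all large $n$. For odd $n$, the bound of Akiyama and Kano is attained by plane forests with only four stars each.

Every subgraph of a plane $k$-star-forest is a plane $k$-star-forest. It is therefore enough to construct coverings of the edge set, and $G_k(n)\le G_k(n+1)\le G_k(n)+1$. These inequalities extend Theorem~\ref{thm:2} to $G_2(n)=\lceil 3n/4\rceil$ for all $n\ge4$. Since there are no crossings when $n\le3$, we obtain the following.

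\begin{cor}
$G_k(n)=F_k(n)$ for all $k$ and $n$, except possibly when $k=3$ and $n\le27$.
\end{cor}

We do not settle these finitely many remaining cases. Our lower bounds use the root-hypergraph method of~\cite{PSS,NRW}, and our point sets are variants of the staircase configurations of~\cite{AGM}. The new ingredient is the way the forests are built. Starting from~\eqref{eq:D}, we let each forest take over one or two stars from its predecessors. The edges that it has to give up form at most two stars, which are passed on or set aside.

The paper is organized as follows. Section~\ref{sec:points} describes the point sets and their crossings. In Section~\ref{sec:3} we prove Theorem~\ref{thm:3}: Subsection~\ref{sub:lower3} gives the lower bound, Subsections~\ref{sub:constr} and~\ref{sub:plane} treat multiples of $9$, and Subsection~\ref{sub:other} treats the other values of $n$. Section~\ref{sec:4} contains the proof of Theorem~\ref{thm:4}.

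\section{The point sets}\label{sec:points}

Let $V=A\sqcup B$ be a finite set with a linear order $\prec$. Throughout, the letters $a$ and $b$ denote vertices of $A$ and $B$, respectively.

\begin{defi}
An edge is an \textbf{$A$-edge} if both ends are in $A$, a \textbf{$B$-edge} if both ends are in $B$, and \textbf{mixed} otherwise. A mixed edge $ba$ is \textbf{forward} if $b\prec a$ and \textbf{backward} if $a\prec b$. An $A$-edge \textbf{spans} the vertices of $A$ that lie strictly between its ends in $\prec$, and a $B$-edge spans the vertices of $B$ that lie strictly between its ends. A mixed edge spans nothing.
\end{defi}

\begin{lem}\label{lem:points}
The set $V$ can be placed in the plane, with no three points collinear, so that any two crossing edges satisfy one of the following.
\begin{itemize}
\item[(C1)] Both are $A$-edges or both are $B$-edges, and each spans an end of the other.
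\item[(C2)] One is a forward edge $ba$, and the other is a $B$-edge that spans $b$.
\item[(C3)] They are mixed edges $ba$ and $b'a'$ with $b\prec b'$, and $a$ lies strictly between $b$ and $a'$ in $\prec$.
\end{itemize}
\end{lem}

\begin{proof}
If $v$ is the $j$-th vertex in $\prec$, let $\tau_v=3^{-j}$. Place the vertices at
\[
b=(-\tau_b,\ \tau_b^2)\quad(b\in B),\qquad a=(R+\eta\tau_a^2,\ -2R\tau_a)\quad(a\in A),
\]
where $R$ is large and $\eta>0$ is sufficiently small in terms of $R$ and $|V|$.

First take $\eta=0$. If $b\prec b'$, then $b'$ is to the right of $b$, and the segment $bb'$ has slope $-(\tau_b+\tau_{b'})\in(-2\tau_b,-\tau_b)$. As $R\to\infty$, the slope of $ba$ tends to $-2\tau_a$. This limit is at least $-2\tau_b/3$ if $ba$ is forward, and at most $-6\tau_b$ if $ba$ is backward. So we can fix $R$ such that
\begin{itemize}
\item[($*$)] a forward edge $ba$ passes strictly above every $b'\succ b$, and a backward edge $ba$ passes strictly below every $b'\succ b$.
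\end{itemize}
In particular, every collinear triple lies in $A$.

Let $ba$ and $b'a'$ be mixed edges with $b\prec b'$ and $a\ne a'$. On the vertical line through $b'$, the first edge is above the second exactly when $b\prec a$. On the line $x=R$, it is above the second exactly when $a'\prec a$. Hence they cross exactly when $b\prec a\prec a'$ or $a'\prec a\prec b$. This is (C3).

Next consider a mixed edge $ba$ and a $B$-edge $b'b''$, where $b'\prec b''$. If $b\prec b'$, then $b'$ and $b''$ are on the same side of the line $ba$ by ($*$). If $b''\prec b$, then a vertical line separates the two edges. If $b'\prec b\prec b''$ and $ba$ is backward, then $ba$ starts below the chord $b'b''$ and passes below $b''$, so it misses the chord. Thus a crossing implies (C2).

These conclusions persist for small $\eta>0$. The set $A$ then lies on the boundary of the strictly convex region $K=\{(x,y):x\ge R+\eta y^2/(4R^2)\}$, so no three points of $V$ are collinear. The tangent to $K$ at any $a\in A$ is almost vertical and has $B$ strictly on its left. Hence a mixed edge meets $K$ only in its end, and a $B$-edge misses $K$. It follows that $A$-edges can cross only $A$-edges. Finally, each of $A$ and $B$ lies along a parabola in the order $\prec$, which gives (C1).
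\end{proof}

From now on, every ordered set $A\sqcup B$ is placed as in Lemma~\ref{lem:points}. The next two lemmas will be applied to most of our forests.

\begin{lem}\label{lem:two}
Let $D$ consist of two vertex-disjoint stars with centers $a$ and $b$. Suppose that the leaves of $b$ in $B$ precede $b$, the leaves of $a$ in $B$ follow $b$, and the leaves of $b$ in $A$ follow both $a$ and $b$. Then $D$ is plane.
\end{lem}

\begin{proof}
All $A$-edges contain $a$ and all $B$-edges contain $b$, which excludes (C1). The $B$-edges span only vertices preceding $b$, and these are on no mixed edge. This excludes (C2). Two mixed edges in different stars have the form $ba'$ and $b'a$ with $b\prec b'$. Since $a'$ follows both $b$ and $a$, they do not satisfy (C3).
\end{proof}

\begin{lem}\label{lem:add}
Let $Q$ be a star and let $D$ be a graph vertex-disjoint from $Q$. Suppose that no edge of $Q$ spans a vertex of $D$. Suppose also that, for each mixed edge $ba$ of $Q$, both ends of every mixed edge of $D$ follow $b$, and one of the following holds:
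\begin{itemize}
\item[(1)] $ba$ is backward;
\item[(2)] $D$ has no $B$-edges, and $a'\prec a$ for every mixed edge $b'a'$ of $D$.
\end{itemize}
Then no edge of $Q$ crosses an edge of $D$.
\end{lem}

\begin{proof}
The first assumption excludes (C1), and also (C2) with the $B$-edge in $Q$. Each of (1) and (2) excludes (C2) with the $B$-edge in $D$. Let $ba\in Q$ and $b'a'\in D$ be mixed edges, so that $b\prec b'$ and $b\prec a'$. In case (1) the vertex $a$ precedes both $b$ and $a'$, and in case (2) it follows both. So (C3) fails as well.
\end{proof}

\section{Decomposition into plane 3-star-forests}\label{sec:3}

This section is devoted to Theorem~\ref{thm:3}.

\subsection{Lower bounds}\label{sub:lower3}

The results of this subsection are due to Nie, Ren and Wu~\cite[Section~2]{NRW}. We include short proofs to keep the paper self-contained.

\begin{defi}
Fix a center in each star of a decomposition of $K_n$ into star-forests. The \textbf{root-hypergraph} has vertex set $V(K_n)$ and one hyperedge for each forest, consisting of the centers in that forest. We write $d(v)$ for the degree of $v$ in this hypergraph, and $V_1$ for the set of vertices with $d(v)=1$.
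\end{defi}

In this definition and in the next lemma, a forest may also be given stars that consist of a center alone.

\begin{lem}\label{lem:root}
If there are fewer than $n-1$ forests, then
\begin{itemize}
\item[(1)] $d(v)\ge1$ for every vertex $v$;
\item[(2)] every hyperedge contains at most one vertex of $V_1$;
\item[(3)] if $d(v)=2$, then at most one of the hyperedges containing $v$ meets $V_1$.
\end{itemize}
\end{lem}

\begin{proof}
A vertex that is never a center lies on at most one edge of each forest, which gives (1). If two vertices of $V_1$ were centers in the same forest, no forest could contain the edge between them. This gives (2).

For (3), suppose that $v$ is a center exactly in $S$ and $S'$, and that these forests have centers $u\in V_1$ and $u'\in V_1$, respectively. The edge $vu$ is not in $S$, so $u$ is a leaf of $v$ in $S'$. Similarly, $u'$ is a leaf of $v$ in $S$. Now neither $S$ nor $S'$ can contain $uu'$, and no other forest has $u$ or $u'$ as a center. This is a contradiction.
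\end{proof}

\begin{prop}\label{prop:lower3}
$F_3(n)\ge 5n/9$ for $n\ge3$.
\end{prop}

\begin{proof}
Take a decomposition into $m$ $3$-star-forests. We may assume that $m<n-1$. A hyperedge meeting $V_1$ gives weight $5$ to its vertex in $V_1$ and weight $2$ to each of its other vertices. Every other hyperedge gives weight $3$ to each of its vertices. Each hyperedge gives at most $9$ in total, and by Lemma~\ref{lem:root} each vertex receives at least $5$. Hence $9m\ge5n$.
\end{proof}

\subsection{The construction for $n=9s$}\label{sub:constr}

Let $s\ge4$, $t=4s$ and $p=t-8$, so that $p\ge8$. We cover the complete graph on the $9s$ vertices of
\[
A=\{a_1,\dots,a_t\}\cup\{w_1,w_2,z_1,\dots,z_{s-2}\},\qquad B=\{b_1,\dots,b_t\}
\]
by $5s$ $3$-star-forests. The $s$ vertices $w_1,w_2,z_1,\dots,z_{s-2}$ are called \emph{extra}. There will be one forest $S_i$ for each $1\le i\le t$, and one forest $H_u$ for each extra vertex $u$.

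The order $\prec$ lists the pairs $\{a_i,b_i\}$ by increasing $i$. Within a pair, $a_i\prec b_i$ unless $i\in\{p+4,p+6\}$. The vertex $w_1$ comes directly after pair $2$, the vertex $w_2$ directly after pair $p+2$, and the vertices $z_j$ come last. Written out, the order is
\begin{gather*}
a_1,\ b_1,\ a_2,\ b_2,\ w_1,\ a_3,\ b_3,\ \dots,\ a_{p+2},\ b_{p+2},\ w_2,\ a_{p+3},\ b_{p+3},\ b_{p+4},\ a_{p+4},\\
a_{p+5},\ b_{p+5},\ b_{p+6},\ a_{p+6},\ a_{t-1},\ b_{t-1},\ a_t,\ b_t,\ z_1,\ \dots,\ z_{s-2}.
\end{gather*}

Table~\ref{tab} defines a star $Q_i$ for every $i$, and a star $N_i$ for every even $i$. For odd $i$ we let $N_i$ be empty. The star $Q_i$ will be passed on to $S_{i+1}$, and $N_i$ will be set aside for a forest $H_u$. Subscripts of $Q$ and $S$ are taken modulo $t$. The last column of the table is explained in Step~2.

\begin{table}[ht]
\centering
\footnotesize
\setlength{\tabcolsep}{3pt}
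\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l}
$i$ & $Q_i$ & $N_i$ & $J_i$\\ \hline
$1$ & $S(b_1;a_{t-1},a_t,a_1)$ & & \\
$2$ & $S(a_2;a_1)$ & $S(b_2;a_{t-1},a_t,b_1,a_2)$ & $\{t-1,t,1,2,3\}$\\
$3$ & $S(a_3;a_1,a_2,b_3)$ & & \\
$4$ & $S(b_4;B[1,3])$ & $S(a_4;A[1,3],b_4)$ & $[1,5]$\\
$5,7,\dots,p+1$ & $S(b_i;B[1,i-1],a_i)$ & & \\
$6,8,\dots,p$ & $S(b_i;B[1,i-1])$ & $S(a_i;a_{i-1},b_i)$ & $[i-1,i+1]$\\
$p+2$ & $S(a_i;a_{i-1})$ & $S(b_i;B[1,i-1],a_i)$ & $[1,p+3]$\\
$p+3$ & $S(a_i;A[p+1,i-1],b_i)$ & & \\
$p+4$ & $S(b_i;b_{i-1})$ & $S(a_i;A[p+1,i-1],b_i)$ & $[p+1,p+5]$\\
$p+5,\ p+7$ & $S(b_i;B[p+3,i-1],a_i)$ & & \\
$p+6$ & $S(b_i;B[p+3,i-1])$ & $S(a_i;a_{i-1},b_i)$ & $[p+5,p+7]$\\
$p+8=t$ & $S(a_i;a_{i-1})$ & $S(b_i;B[p+3,i-1],a_i)$ & $[p+3,t]\cup\{1\}$
\end{tabular}
\caption{The stars $Q_i$ and $N_i$, and the index sets $J_i$.}
\label{tab}
\end{table}

\medskip\noindent\textbf{Step 1: edges with no extra end.}
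Let $D_i$ be as in~\eqref{eq:D}. Delete from $D_i$ the vertices of $Q_{i-1}$, and then add the star $Q_{i-1}$. Call the result $S_i$. Since $Q_{i-1}$ contains neither $a_i$ nor $b_i$, this is a $3$-star-forest. Its stars centered at $a_i$ and $b_i$ are its \emph{main stars}.

Comparing the entries for $i-1$ and $i$ in Table~\ref{tab} shows that
\begin{quote}
$Q_i\cup N_i$ contains $a_ib_i$ and every edge of $D_i$ that meets $V(Q_{i-1})$.
\end{quote}
Indeed, the edges lost from $D_1$ are $b_1a_{t-1}$ and $b_1a_t$. Those lost from $D_2$ are $a_2a_1$, $b_2b_1$, $b_2a_{t-1}$ and $b_2a_t$. For $i\ge3$, all vertices of $Q_{i-1}$ have subscripts below $i$, so the lost edges join $a_i$ to $V(Q_{i-1})\cap A$ and $b_i$ to $V(Q_{i-1})\cap B$. In each case these edges appear in the row for $i$. Consequently the forests $S_i$ and the stars $N_i$ cover all edges with no extra end.

\medskip\noindent\textbf{Step 2: extra vertices as leaves.}
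Assign two even indices to each extra vertex, as follows:
\begin{gather*}
w_1:\ \{2,\ p+4\},\qquad w_2:\ \{p+2,\ p+6\},\qquad z_1:\ \{2s-2,\ t\},\\
z_j:\ \{2s-2j,\ 4s-4-2j\}\quad(2\le j\le s-2).
\end{gather*}
Every even index is assigned exactly once. In particular, the indices $4,6,\dots,p$ and $t$ go to the vertices $z_j$.

Suppose that $i$ is assigned to $u$. We now cover the edges from $u$ to $V(N_i)$. One vertex of $N_i$ is the center of $Q_i$, and we attach $u$ to it as a leaf in $S_{i+1}$. Every other vertex of $N_i$ is $a_j$ or $b_j$ for some $j$, and we attach $u$ to it as a leaf in $S_j$. Altogether this adds exactly one edge to each forest $S_j$ with $j\in J_i$.

The two sets $J_i$ belonging to any one extra vertex are disjoint. For $w_1$ and $w_2$ this is read from the table. For $z_1$ it holds because $6\le 2s-2\le p$. For the other $z_j$ it holds because the two indices lie in $[4,p]$ and differ by $2s-4\ge4$. So each extra vertex is added at most once to each forest, and every $S_j$ remains a $3$-star-forest.

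From now on, $S_i$ and its main stars include these new leaves. We write $Q_i^+$ for the third star of $S_{i+1}$. It equals $Q_i$ if $i$ is odd, and has one extra leaf if $i$ is even.

\medskip\noindent\textbf{Step 3: extra vertices as centers.}
Let $i$ and $i'$ be the indices assigned to $u$. The stars $N_i$ and $N_{i'}$ are vertex-disjoint, since the subscripts of their vertices lie in $J_i$ and $J_{i'}$. Let $H_u$ consist of $N_i$, $N_{i'}$ and a star with center $u$. The leaves of this star are
\begin{itemize}
\item all vertices $a_j$ and $b_j$ outside $N_i\cup N_{i'}$,
\item all vertices $z_j$ other than $u$, and
\item the vertex $w_1$, if $u=w_2$.
\end{itemize}
Steps~2 and~3 cover every edge with an extra end, and each $N_i$ lies in some $H_u$. Hence the $5s$ $3$-star-forests $S_i$ and $H_u$ cover $K_{9s}$.

\subsection{Absence of crossings}\label{sub:plane}

\begin{lem}\label{lem:span}
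No edge of a star $Q_i^+$ or $N_i$ spans a vertex of another star in the same forest.
\end{lem}

\begin{proof}
The vertex set of each of these stars meets $B$ in an interval of $(B,\prec)$. It also meets $A$ in an interval of $(A,\prec)$, or the star has no $A$-edges, with four exceptions. The stars $Q_3$ and $N_4$ span one outside vertex, namely $w_1$. The stars $Q_{p+3}$ and $N_{p+4}$ span one outside vertex, namely $w_2$. The first two lie in $S_4$ and $H_{z_{s-2}}$, which do not contain $w_1$. The last two lie in $S_{p+4}$ and $H_{w_1}$, which do not contain $w_2$.
\end{proof}

\begin{lem}\label{lem:S}
Each $S_i$ is plane.
\end{lem}

\begin{proof}
Let $D$ be the union of the main stars of $S_i$. The extra leaves of $b_i$ in $D$ are $w_1$ if $i\le2$, $w_2$ if $i\le p+2$, and $z_1$ if $i\ge p+3$. Each of them follows both $a_i$ and $b_i$. So $D$ is plane by Lemma~\ref{lem:two}.

We apply Lemma~\ref{lem:add} to $D$ and $Q=Q_{i-1}^+$. Its first assumption holds by Lemma~\ref{lem:span}. If $i\in\{1,3,p+3\}$, then $Q$ has no mixed edge and we are done. Otherwise every mixed edge of $Q$ contains $b_{i-1}$, and both ends of every mixed edge of $D$ follow $b_{i-1}$. It remains to verify condition (2) for the forward edges of $Q$.

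The edges $b_ja_j$ with $j$ odd are backward, and so are $b_{p+4}w_1$ and $b_{p+6}w_2$. Hence forward edges occur in only two cases.
\begin{itemize}
\item If $i=2$, they are $b_1a_{t-1}$ and $b_1a_t$. Every mixed edge of $D$ has its end in $A$ among $a_2,\dots,a_{t-2},w_1,w_2$, and these vertices precede $a_{t-1}$.
\item If $i$ is odd and $5\le i\le p+1$, there is one forward edge $b_{i-1}z_j$. Every mixed edge of $D$ has its end in $A$ among $a_i,\dots,a_t,w_2$, and these vertices precede $z_j$.
\end{itemize}
In both cases $Q$ contains all of $B[1,i-1]$, so $D$ has no $B$-edges. Thus condition (2) holds.
\end{proof}

\begin{lem}\label{lem:H}
Each $H_u$ is plane.
\end{lem}

\begin{proof}
Let $i<i'$ be the indices assigned to $u$. Of two crossing edges, at least one lies in $N_i\cup N_{i'}$. Moreover, all $B$-edges of $H_u$ lie in $N_i\cup N_{i'}$. So Lemma~\ref{lem:span} excludes (C1) and (C2). To exclude (C3), let $ba$ and $b'a'$ be mixed edges in different stars, with $b\prec b'$. We show that $a$ precedes both $b$ and $a'$, or follows both.

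Suppose first that $u=z_j$. The mixed edges not containing $u$ are the backward edges $b_ia_i$ and $b_{i'}a_{i'}$. If $a=u$, then $a$ follows both $b$ and $a'$. Otherwise $ba$ is backward, and either $a'=u$ or $(a,a')=(a_i,a_{i'})$. Then $a$ precedes both.

Now suppose that $u\in\{w_1,w_2\}$. Then
\[
a_i\prec b_i\prec u\prec b_{i'}\prec a_{i'}\prec a_{t-1}.
\]
Since $N_i$ contains $B[1,i]$, all leaves of $u$ in $B$ follow $u$. There are four possibilities for the edge $ba$.
\begin{itemize}
\item If $ba=b_ia_i$, then $a'\in\{u,a_{i'}\}$, and $a$ precedes both $b$ and $a'$.
\item If $ba$ is one of the edges $b_2a_{t-1}$, $b_2a_t$ of $N_2$, then $a'\in\{u,a_{i'}\}$, and $a$ follows both.
\item If $a=u$, then $a'=a_{i'}$, and $a$ precedes both.
\item If $ba=b_{i'}a_{i'}$, then $a'=u$, and $a$ follows both.\qedhere
\end{itemize}
\end{proof}

We have shown that $G_3(9s)\le5s$ for all $s\ge4$.

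\subsection{Other values of $n$}\label{sub:other}

\begin{lem}\label{lem:delete}
If $s\ge4$ and $0\le r\le4$, then $G_3(9s-2r)\le5s-r$.
\end{lem}

\begin{proof}
Let $i\in\{5,7,9,p+5\}$, and let $D$ be the union of the main stars of $S_{i+1}$. We claim that $T_i=Q_{i-1}^+\cup D$ is a plane $3$-star-forest.

Since $V(Q_{i-1})\subseteq V(Q_i)$, the star $Q_{i-1}$ is vertex-disjoint from $D$. Let $u$ be the extra leaf of $Q_{i-1}^+$. The two sets $J_j$ belonging to $u$ are disjoint cyclic intervals with odd endpoints, and one of them ends at $i$. So neither contains $i+1$, and $u\notin V(D)$. Hence $T_i$ is a $3$-star-forest.

We apply Lemma~\ref{lem:add} once more. The edges of $Q_{i-1}^+$ span no vertex outside this star. Its only mixed edge is $b_{i-1}u$, and both ends of every mixed edge of $D$ follow $b_{i-1}$. If $i=p+5$, then $u=w_1$ and $b_{i-1}u$ is backward. Otherwise $u$ is some $z_j$, and $i+1\le p+2$. Then $D$ has no $B$-edges, since $Q_i$ contains $B[1,i]$. Its mixed edges have their ends in $A$ among $a_{i+1},\dots,a_t,w_2$, all of which precede $u$. This proves the claim.

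The main stars of $S_i$ are centered at $a_i$ and $b_i$, and $Q_i$ is centered at $b_i$. So $T_i$ contains every edge of $S_i\cup S_{i+1}$ that avoids $a_i$ and $b_i$. The four pairs $\{i,i+1\}$ are disjoint. For $r$ of the four values of $i$, replace $S_i$ and $S_{i+1}$ by $T_i$, and then delete the corresponding vertices $a_i$ and $b_i$. This gives the required covering.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Write $n=9s-d$ with $0\le d\le8$. Since $n\ge28$, we have $s\ge4$. For these values of $d$ we have $\lfloor d/2\rfloor=\lfloor 5d/9\rfloor$. Lemma~\ref{lem:delete} and the monotonicity of $G_3$ give
\[
G_3(n)\le G_3(9s-2\lfloor d/2\rfloor)\le 5s-\lfloor 5d/9\rfloor=\lceil 5n/9\rceil.
\]
Proposition~\ref{prop:lower3} gives $G_3(n)\ge F_3(n)\ge\lceil 5n/9\rceil$.
\end{proof}

\section{Decomposition into plane 4-star-forests}\label{sec:4}

We now turn to Theorem~\ref{thm:4}. With room for a fourth star, every displaced star can be passed on, and no extra vertices are needed.

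\subsection{Lower bounds}

As observed in~\cite{NRW}, the next bound follows from the uniqueness of the broken double star decomposition~\cite{AGM}. Lemma~\ref{lem:root} also gives a direct proof.

\begin{prop}\label{prop:lower4}
If $t>k\ge4$, then $F_k(2t)\ge t+2$.
\end{prop}

\begin{proof}
Suppose that $K_{2t}$ is decomposed into $t+1$ $k$-star-forests, some of which may be empty. Make each forest spanning by adding its missing vertices as centers without leaves. A spanning star-forest with $c$ centers has $2t-c$ edges. Hence
\[
\sum_v d(v)=2t(t+1)-\binom{2t}{2}=3t.
\]
By Lemma~\ref{lem:root}(1), this can be rewritten as
\begin{equation}\label{eq:V1}
|V_1|=t+\sum_{v:\,d(v)\ge3}(d(v)-2).
\end{equation}
Lemma~\ref{lem:root}(2) gives $|V_1|\le t+1$. So at most one vertex has degree at least $3$, and at least $t-2>0$ vertices have degree $2$. By Lemma~\ref{lem:root}(3), some forest $S$ has no center in $V_1$, and therefore $|V_1|\le t$. Now~\eqref{eq:V1} shows that $|V_1|=t$ and that the other $t$ vertices have degree $2$. Every forest other than $S$ has a center in $V_1$.

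Let $d(v)=2$. By Lemma~\ref{lem:root}(3), the vertex $v$ is a center in $S$ and in one other forest $S'$. Let $u\in V_1$ be a center of $S'$. The edge $vu$ is not in $S'$, so it lies in the star of $S$ centered at $v$. Thus $S$ has $t>k$ stars that contain an edge, a contradiction.
\end{proof}

\subsection{The construction}

Let $A=\{a_1,\dots,a_t\}$ and $B=\{b_1,\dots,b_t\}$, with the order
\begin{equation}\label{eq:order}
a_1\prec b_1\prec a_2\prec b_2\prec\dots\prec a_t\prec b_t.
\end{equation}

\begin{prop}\label{prop:upper4}
For $t\ge1$, we have $G_4(2t)\le t+2$ and $G_4(2t-1)\le t+1$.
\end{prop}

\begin{proof}
For $1\le i\le t+2$, let $W_i$ consist of the stars
\begin{gather*}
S(a_i;B[i+1,t]),\qquad S(b_i;A[i+1,t]),\\
S(b_{i-1};B[1,i-2],a_{i-1}),\qquad S(a_{i-2};A[1,i-3]),
\end{gather*}
where a star is omitted if the subscript of its center is not in $[1,t]$. These four stars are vertex-disjoint. For $j<l$, the edges $a_jb_l$ and $b_ja_l$ lie in $W_j$, the edge $b_jb_l$ lies in $W_{l+1}$, and the edge $a_ja_l$ lies in $W_{l+2}$. The edge $a_jb_j$ lies in $W_{j+1}$. So the forests $W_i$ decompose $K_{2t}$.

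The first two stars of $W_i$ form a plane graph by Lemma~\ref{lem:two}. The edges of each of the last two stars span no vertex outside that star. The only mixed edge in these two stars is the backward edge $b_{i-1}a_{i-1}$, and all vertices of the first two stars follow $b_{i-1}$. Applying Lemma~\ref{lem:add} to the third star and then to the fourth shows that $W_i$ is plane.

Finally, $W_{t+2}$ is a single star with center $a_t$. Deleting $a_t$ leaves $2t-1$ vertices and $t+1$ forests.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
The theorem of Akiyama and Kano gives $F_k(n)\ge\lceil n/2\rceil+1$. If $n$ is even and $n>2k$, Proposition~\ref{prop:lower4} improves this to $F_k(n)\ge n/2+2$.

Since $F_k(n)\le G_k(n)\le G_4(n)$, Proposition~\ref{prop:upper4} gives the matching upper bound unless $n=2t\le2k$. In that case we use the broken double star decomposition with the order~\eqref{eq:order}. Each $D_i$ is plane by Lemma~\ref{lem:two}. The matching $\{a_1b_1,\dots,a_tb_t\}$ has $t\le k$ edges. It is plane by Lemma~\ref{lem:points}, because $a_i$ precedes both $b_i$ and $a_j$ whenever $i<j$. Hence $G_k(2t)\le t+1$.
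\end{proof}

\end{document}
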